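\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22.5truemm]{geometry}
\usepackage{indentfirst}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\begin{document}

\title{\Large On the Optimal Constant in the Effective Strong Openness Theorem\\ for Several Plurisubharmonic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
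\maketitle

\begin{abstract}
We improve Takakura's effective strong openness theorem for $r$ plurisubharmonic weights on a pseudoconvex domain in $\C^n$ by dividing its constant by an explicit symmetric polynomial. The new constant is optimal when $r\le n$. For arbitrary $r$ and arbitrary exponents it is optimal up to a factor depending only on $n$. For $r>n$ we also find the exact asymptotics of the optimal constant at the critical exponents $\sum 1/p_i=n$, by means of a rigidity theorem for H\"ormander's estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

For a plurisubharmonic function $\varphi$ on a domain in $\C^n$, the multiplier ideal sheaf $\cI(\varphi)$ consists of the holomorphic germs $f$ for which $\abs{f}^2e^{-\varphi}$ is locally integrable. The strong openness theorem of Guan--Zhou \cite{GZ} says that $\cI(\varphi)=\bigcup_{p>1}\cI(p\varphi)$. The case $\cI(\varphi)=\cO$, conjectured by Demailly--Koll\'ar \cite{DK}, is due to Favre--Jonsson \cite{FJ} for $n=2$ and to Berndtsson \cite{B13} for all $n$. An effective version was given in \cite{GZeff}, and Guan \cite{Guan} found its sharp form.

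Takakura \cite{T26} recently extended Guan's inequality to several weights, in the following setting. Let $\Omega\subset\C^n$ be a pseudoconvex domain. Let $\psi,\varphi_1,\dots,\varphi_r$ be plurisubharmonic on $\Omega$ and not identically $-\infty$, with $\varphi_i<0$. Let $f\in\cO(\Omega)$ satisfy
\[
I:=\int_\Omega\abs{f}^2e^{-\psi-\varphi_1-\dots-\varphi_r}<\infty .
\]
For $p=(p_1,\dots,p_r)\in(1,\infty)^r$ we write
\[
a_i=1/p_i,\qquad A=a_1+\dots+a_r,\qquad m=\min(n,r),
\]
and we assume $A<m$. The quantity to be estimated is
\[
c:=\inf\Big\{\int_\Omega\abs{g}^2e^{-\psi}\;:\;g\in\cO(\Omega),\ f-g\in\sum_{i=1}^r\Gamma\big(\Omega,\cI(\psi+p_i\varphi_i)\big)\Big\}.
\]
Let $C_n(p)$ be the least constant such that $c\le C_n(p)I$ for all $\Omega,\psi,\varphi_i,f$ as above.

\begin{thm}[Theorem 1.2 in \cite{T26}]\label{old}
One has $C_n(p)\le 1-A/m$.
\end{thm}

For $r=1$ this is Guan's constant. Takakura asks for the optimal constant in general. Our main result is the following estimate, in which $E_l$ is the $l$-th elementary symmetric polynomial in $\frac1{p_1-1},\dots,\frac1{p_r-1}$.

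\begin{thm}\label{main}
One has $c\le\kappa_n(p)\,I$, where
\[
\kappa_n(p):=\frac{m-A}{m+(m-1)E_1+(m-2)E_2+\dots+E_{m-1}}.
\]
\end{thm}

Keeping only the first term of the denominator gives Theorem \ref{old}, so the improvement is strict whenever $m\ge2$. The next theorem shows that $\kappa_n(p)$ has the right size, uniformly in $r$ and $p$.

\begin{thm}\label{sharp}
\begin{enumerate}
\item If $r\le n$, then $C_n(p)=\kappa_n(p)=\prod_{i=1}^r(1-1/p_i)$. Also $C_1(p)=\kappa_1(p)$ for every $r$.
\item For all $n$, $r$ and $p$, one has $(n+1)^{-(3n+1)}\kappa_n(p)\le C_n(p)\le\kappa_n(p)$.
\end{enumerate}
\end{thm}

The bound $\prod(1-1/p_i)$ can also be obtained by applying the one-weight inequality $r$ times. The substantial case is therefore $r>n$, where $\kappa_n(p)$ is strictly smaller than this product and tends to zero as $A\to n$. In that limit we determine the optimal constant exactly. Let $\Gr$ be the Grassmannian of $n$-dimensional linear subspaces $V\subset\C^r$, let $\lambda_V$ be Lebesgue measure on $V$, and let $\Delta^r=\{\abs{w}_\infty<1\}$ be the unit polydisc. For any $p\in(1,\infty)^r$ put
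\[
M_V(p):=\frac1{\lambda_V(V\cap\Delta^r)}\int_{V\cap\Delta^r}\prod_{i=1}^r\Big(\frac{\abs{w}_\infty}{\abs{w_i}}\Big)^{2/p_i}d\lambda_V\in[1,\infty].
\]
This is finite for generic $V$, since the hyperplanes $w_i=0$ then cross normally in $\mathbb P(V)$.

\begin{thm}\label{critical}
Let $2\le n<r$, and let $p^0\in(1,\infty)^r$ satisfy $\sum_i1/p_i^0=n$. Then
\[
\lim_{p\to p^0,\ A<n}\ \frac{C_n(p)}{1-A/n}=\frac1{\min_{V\in\Gr}M_V(p^0)}.
\]
\end{thm}

For $n=2$ and $p^0=(\frac32,\frac32,\frac32)$, Theorem \ref{old} bounds this limit by $1$ and Theorem \ref{main} bounds it by $\frac14$. Its value is
\begin{equation}\label{value}
\Big(2-\frac{3\sqrt3}{2\pi}\Big)\frac{\Gamma(2/3)^3}{\Gamma(1/3)^3}\approx0.1515 .
\end{equation}
We do not obtain the exact value of $C_n(p)$ at a fixed $p$ when $2\le n<r$.

The basic tool is an estimate on joint sublevel sets. For $t\in[0,\infty)^r$, let $\sigma(t)$ be the sum of the $m$ largest coordinates of $t$.

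\begin{thm}\label{sublevel}
Let $\Omega,\psi,\varphi_i,p_i$ be as above, and put $u_i=p_i\varphi_i$. Assume only that $f\in\cO(\Omega)$ and $\int_\Omega\abs{f}^2e^{-\psi}<\infty$. Then for all $t\in[0,\infty)^r$,
\[
c\le e^{\sigma(t)}\int_{\{u_1<-t_1,\dots,u_r<-t_r\}}\abs{f}^2e^{-\psi}.
\]
The factor $e^{\sigma(t)}$ is optimal for every $n$, $r$ and $t$.
\end{thm}

The case $r=1$, and the idea of integrating it in $t$, come from Guan \cite{Guan} and Guan--Mi \cite{GM}. We combine that case with a Skoda-type inclusion taken from Takakura's division theorem. In the proof of Theorem \ref{critical} we track the norm of a linear functional along a family of weights, as Berndtsson--Lempert do in \cite{BL}. We also use the Koszul complex as in H\"ormander \cite{H67}, and limits of measures on tangent planes as in the theory of varifolds \cite{Allard}. The principle that near equality in a spectral gap estimate forces a Gaussian structure is known in the real setting; see De Philippis--Figalli \cite{DF} and Courtade--Fathi \cite{CF}.

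Sections \ref{sec:sub} and \ref{sec:rigid} contain the two analytic ingredients, and Section \ref{sec:main} proves Theorems \ref{main}--\ref{critical}. Section \ref{sec:rel} compares the constants and derives \eqref{value}.

\section{Sharp $L^2$-estimate on joint sublevel sets}\label{sec:sub}

This section proves Theorem \ref{sublevel}. We use freely that multiplier ideal sheaves are coherent, and that the sections of a coherent ideal sheaf are closed under locally uniform convergence.

\subsection{A Skoda-type inclusion}

We need Takakura's version of Skoda's division theorem \cite{Sk1}.

\begin{thm}[Theorem 1.3 in \cite{T26}; see also \cite{T25}]\label{division}
Let $\psi,\Phi_0,\dots,\Phi_l$ be plurisubharmonic on a pseudoconvex domain $D\subset\C^n$, with $\sum e^{\Phi_i}<1$, and let $q=\min(n,l)$. Every $f\in\cO(D)$ for which the right-hand side below is finite can be written $f=h_0+\dots+h_l$, with $h_i\in\cO(D)$ and
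\[
\sum_{i=0}^l\int_D\abs{h_i}^2e^{-\psi-\Phi_i}\le\int_D\abs{f}^2e^{-\psi}\Big(\sum_{i=0}^le^{\Phi_i}\Big)^{-q-1}.
\]
\end{thm}

\begin{lem}\label{inclusion}
For plurisubharmonic $\psi,v_1,\dots,v_l$ and $q=\min(n,l)$, one has
$\cI(\psi+q\max_iv_i)\subset\sum_i\cI(\psi+v_i)$.
\end{lem}

\begin{proof}
Put $\Sigma=\sum e^{v_i}$. After subtracting constants, we may work on a ball $D$ where $v_i<0$ and $\int_D\abs{f}^2e^{-\psi}\Sigma^{-q}<\infty$. For $\tau\ge1$ choose, as in \cite[Section 3]{T26}, the weights $\Phi_0=-\log(1+l\tau)$ and $\Phi_i=\Phi_0+\log\tau+v_i$. Theorem \ref{division} gives $h_0$ such that $f-h_0$ is a section of $\sum\cI(\psi+v_i)$ and
\[
\int_D\abs{h_0}^2e^{-\psi}\le\int_D\frac{(1+l\tau)^q}{(1+\tau\Sigma)^{q+1}}\abs{f}^2e^{-\psi}
\le(l+1)^q\int_D\frac{\abs{f}^2e^{-\psi}}{\Sigma^q(1+\tau\Sigma)}.
\]
The last integral tends to $0$ as $\tau\to\infty$. So $h_0\to0$ locally uniformly, and $f$ is a section of $\sum\cI(\psi+v_i)$.
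\end{proof}

\subsection{The estimate for one weight}

Let $D\subset\C^n$ be a pseudoconvex open set, $\psi$ a plurisubharmonic function and $\cJ$ a coherent ideal sheaf on $D$. Let $f\in\cO(D)$ satisfy $\int_D\abs{f}^2e^{-\psi}<\infty$. For open $U\subset D$ put
\[
G(U)=\inf\Big\{\int_U\abs{g}^2e^{-\psi}\;:\;g\in\cO(U),\ f-g\in\Gamma(U,\cJ)\Big\},\qquad G(\emptyset)=0.
\]

\begin{lem}[\cite{Guan}; Theorem 1.1 in \cite{GM}]\label{oneweight}
If $\Psi<0$ is plurisubharmonic on $D$ and $\cI(\psi+\Psi)\subset\cJ$, then $G(D)\le e^\tau G(\{\Psi<-\tau\})$ for all $\tau\ge0$.
\end{lem}

Indeed, on each component of $D$, the cited theorem says that the nonnegative function $x\mapsto G(\{\Psi<\log x\})$ is concave on $(0,1]$. There the congruence is imposed only near $Z_0=\{\Psi=-\infty\}$, but at a point $z\notin Z_0$ it is automatic. At such a point all powers of $e^{-\Psi}$ are locally integrable \cite{Sk2}, so strong openness and H\"older's inequality give $\cI(\psi)_z=\cI(\psi+\Psi)_z\subset\cJ_z$. The cited theorem also assumes that $Z_0$ meets the support of $\cO/\cI(\psi+\Psi)$. If it does not, the same observation gives $G(D)=0$.

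\subsection{A proof of the estimate on joint sublevel sets}

\begin{proof}[Proof of Theorem \ref{sublevel}]
Let $\cJ=\sum_i\cI(\psi+u_i)$. By Cartan's Theorem B, $\Gamma(\Omega,\cJ)=\sum_i\Gamma(\Omega,\cI(\psi+u_i))$, so $c=G(\Omega)$. The open sets $\Omega_t=\bigcap_i\{u_i<-t_i\}$ are pseudoconvex.

Let $S\subset\{1,\dots,r\}$ be nonempty, with indicator vector $1_S$, and put $m_S=\min(n,\abs{S})$. The function $\Psi=m_S\max_{i\in S}(u_i+t_i)$ is negative on $\Omega_t$, and $\cI(\psi+\Psi)\subset\cJ$ by Lemma \ref{inclusion}. Lemma \ref{oneweight} on $\Omega_t$ gives
\begin{equation}\label{move}
G(\Omega_t)\le e^{m_S\tau}\,G(\Omega_{t+\tau1_S})\qquad(\tau\ge0).
\end{equation}
Renumber so that $t_1\ge\dots\ge t_r\ge t_{r+1}:=0$. Then $t=\sum_l(t_l-t_{l+1})1_{\{1,\dots,l\}}$ and $\sigma(t)=\sum_l\min(n,l)(t_l-t_{l+1})$. Applying \eqref{move} $r$ times, starting from the origin, we get $c\le e^{\sigma(t)}G(\Omega_t)\le e^{\sigma(t)}\int_{\Omega_t}\abs{f}^2e^{-\psi}$.

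With this numbering, both sides equal $\pi^n$ for $\Omega=\Delta^n$, $\psi=0$, $f=1$ and $u_i=\log\abs{z_{\min(i,n)}}^2$.
\end{proof}

\section{Rigidity in H\"ormander's estimate}\label{sec:rigid}

This section is used only for Theorem \ref{critical}, and we assume $2\le n<r$. A function on $\C^r$ is called \emph{toric} if it depends only on $\abs{w_1},\dots,\abs{w_r}$.

\subsection{Immersed Stein manifolds with a Gaussian weight}

\begin{dfn}
A \emph{model} is a triple $(X,w,\psi)$, where $X$ is a Stein manifold of dimension $n$, $w:X\to\C^r$ is a bounded holomorphic immersion, and $\psi$ is a smooth plurisubharmonic function on $X$.
\end{dfn}

We give $X$ the K\"ahler form $\omega=\sqrt{-1}\partial\dbar\abs{w}^2$ and integrate against $\omega^n/n!$. The symbols $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ refer to the weight $e^{-\psi-\abs{w}^2}$. For $(n,0)$-forms $f,k$ we write $f\bar k$ for their pointwise inner product. Let $H(X)$ be the space of holomorphic $n$-forms of finite norm, and let $T(x)=dw(T_xX)\in\Gr$ be the tangent plane at $x$.

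On $(n,q)$-forms, $\dbar$ denotes the maximal closed operator, $\dbar^*$ its Hilbert adjoint, and $P$ the orthogonal projection onto $\ker\dbar$. The curvature of the weight is at least $\omega$. H\"ormander's theorem, in the form \cite[Th\'eor\`eme 4.1]{D82} where $\omega$ need not be complete, says that for $q\ge1$ every $\dbar$-closed $(n,q)$-form $v$ of finite norm equals $\dbar u$ with $q\norm{u}^2\le\norm{v}^2$. Hence
\begin{equation}\label{hor}
q\norm{(1-P)u}^2\le\norm{\dbar u}^2,\qquad q\norm{P\gamma}^2\le\norm{\dbar^*\gamma}^2
\end{equation}
for $(n,q-1)$-forms $u\in\operatorname{Dom}\dbar$ and $(n,q)$-forms $\gamma\in\operatorname{Dom}\dbar^*$. Since $\dbar$ has closed range, every $u$ with $Pu=0$ equals $\dbar^*\gamma$ for a unique $\gamma\in\ker\dbar$.

For $k\in H(X)$ put $\eta(k)=(\sum_i\norm{P(\bar w_ik)}^2)^{1/2}$. As $\sum_i\abs{dw_i}^2=n$, applying \eqref{hor} to the forms $\bar w_ik$ gives
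\begin{equation}\label{second}
\norm{\,\abs{w}k}^2\le n\norm{k}^2+\eta(k)^2.
\end{equation}
We study near equality here. Consider a sequence of models and forms $k\in H(X)$, indexed by $j\to\infty$, such that
\begin{equation}\label{near}
\norm{k}\to1,\qquad\norm{\,\abs{w}k}^2\to n,\qquad(1+\sup\abs{w})^n\,\eta(k)\to0.
\end{equation}
The index $j$ is usually omitted.

\begin{thm}\label{rigid}
Assume \eqref{near}. Suppose that there are $B>0$ and $\delta_j\to0$ with
\begin{equation}\label{hypB}
\abs{\ip gk}^2\le B\int_{w^{-1}(\Delta^r)}\abs{g}^2e^{-\psi}+\delta_j\norm{g}^2\qquad\text{for all }g\in H(X).
\end{equation}
Let $f\in H(X)$ be a sequence of bounded norm with $\abs{\ip fk}^2\to B$. Then every continuous, compactly supported toric function $\rho\ge0$ satisfies
\[
\liminf_{j\to\infty}\int_X\rho(w)\abs{f}^2e^{-\psi}\ \ge\ \theta(\rho):=\min_{V\in\Gr}\frac{\int_V\rho\,d\lambda_V}{\lambda_V(V\cap\Delta^r)}.
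\]
\end{thm}

\subsection{An almost parallel section}

Let $W=\Lambda^n(\C^r)^*$ be the space of constant $(n,0)$-forms on $\C^r$. Define $\hat k:X\to W$ by pulling back $k(x)$ under the orthogonal projection $\C^r\to T(x)$. Let $w^\perp$ be the component of $w$ orthogonal to $T$. For $s:X\to W$ put $\nabla s=ds-s\,\partial\psi$.

\begin{lem}\label{parallel}
Under \eqref{near}, $\norm{\,\abs{w^\perp}k}\to0$. Moreover, there are smooth compactly supported maps $s:X\to W$ such that $\norm{s-\hat k}\to0$ and, for every fixed $L$, $\int_{\{\abs{w}\le L\}}\abs{\nabla s}^2e^{-\psi}\to0$.
\end{lem}

\begin{proof}
\textbf{Step 1. The Koszul complex.}
We let forms take values in the exterior algebra on orthonormal generators $e_1,\dots,e_r$, which anticommute with $1$-forms and with $\dbar$. Consider the bounded operators
\[
b=\sum_i\bar w_i\,e_i\wedge{},\qquad\ell=\sum_id\bar w_i\wedge e_i\wedge{}.
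\]
Then $b^2=0$, $\dbar b+b\dbar=\ell$ and $\norm{\ell}\le r$. The adjoint $b^*$ has holomorphic coefficients, so it anticommutes with $\dbar$. Hence $b$ preserves $\operatorname{Dom}\dbar^*$ and anticommutes with $\dbar^*$.

Put $\gamma_0=k$. For $0\le q<n$, define the $(n,q+1)$-form $\gamma_{q+1}\in\ker\dbar$ by
\[
\dbar^*\gamma_{q+1}=(1-P)b\gamma_q .
\]
It has degree $q+1$ in the $e_i$. For $q\ge1$ we have $\dbar^*b\gamma_q=-b(1-P)b\gamma_{q-1}=bPb\gamma_{q-1}$. So \eqref{hor} gives $\norm{Pb\gamma_q}\le\sup\abs{w}\cdot\norm{Pb\gamma_{q-1}}$. Since $\norm{Pb\gamma_0}=\eta(k)$, we conclude from \eqref{near} that
\begin{equation}\label{small}
\norm{Pb\gamma_q}\to0\qquad(0\le q<n).
\end{equation}

We compare $\gamma_q$ with $\alpha_q=\ell^qk/q!$. At a given point, a simultaneous unitary change of the $w_i$ and the $e_i$ makes $T=\C^n\times\{0\}$; we call such coordinates adapted. In them, $\alpha_q=\sum\pm d\bar w_J\wedge e_J\wedge k$, summed over the $q$-element subsets $J\subset\{1,\dots,n\}$. Therefore, with $\binom{n-1}{-1}=0$,
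\begin{equation}\label{pointwise}
\abs{\alpha_q}^2=\binom nq\abs{k}^2,\qquad
\abs{b\alpha_q}^2=\left(\binom{n-1}q\abs{w}^2+\binom{n-1}{q-1}\abs{w^\perp}^2\right)\abs{k}^2.
\end{equation}
We also need a fourth moment bound. Since $w_l$ is bounded and holomorphic, $P(\bar w_l\bar w_ik)=P(\bar w_lP(\bar w_ik))\to0$. By \eqref{hor}, $\norm{(1-P)(\bar w_l\bar w_ik)}\le2\norm{\,\abs{w}k}$. Thus
\begin{equation}\label{fourth}
\norm{\,\abs{w}^2k}=O(1).
\end{equation}

\textbf{Step 2. Near equality in every degree.}
We prove by induction that $\norm{\gamma_q-\alpha_q}\to0$ for $0\le q\le n$. This is trivial for $q=0$. Assume it for some $q<n$, and put
\[
Q=\norm{\dbar^*\gamma_{q+1}}^2,\qquad Q_0=(q+1)\binom n{q+1}=n\binom{n-1}q.
\]
We have $\dbar\dbar^*\gamma_{q+1}=\ell\gamma_q=(q+1)\alpha_{q+1}+o(1)$ in norm, so \eqref{hor} gives $Q\le Q_0+o(1)$.

On the other hand, $Q=\norm{b\gamma_q}^2-o(1)$ by \eqref{small}. On $\{\abs{w}\le L\}$ the difference $b\gamma_q-b\alpha_q$ tends to zero in norm. By \eqref{fourth}, the set $\{\abs{w}>L\}$ contributes $O(L^{-2})$ to $\norm{b\alpha_q}^2$. As $L$ is arbitrary,
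\[
Q\ge\norm{b\alpha_q}^2-o(1)=Q_0+\binom{n-1}{q-1}\norm{\,\abs{w^\perp}k}^2-o(1).
\]
Hence $Q\to Q_0$. At the stage $q=1$, which occurs because $n\ge2$, we also get $\norm{\,\abs{w^\perp}k}\to0$.

Now $(q+1)\norm{\gamma_{q+1}}^2\le Q$ by \eqref{hor}, and $Q=\ip{\gamma_{q+1}}{\ell\gamma_q}=(q+1)\ip{\gamma_{q+1}}{\alpha_{q+1}}+o(1)$. So
\[
(q+1)\norm{\gamma_{q+1}-\alpha_{q+1}}^2\le Q-2Q+Q_0+o(1)\to0,
\]
which completes the induction.

\textbf{Step 3. The top degree.}
The adjoint of the maximal $\dbar$ is the closure of the formal adjoint on test forms. So we can choose a smooth compactly supported $(n,n)$-form $\gamma$, of degree $n$ in the $e_i$, with $\gamma-\gamma_n\to0$ in the graph norm of $\dbar^*$. By Step 2 and \eqref{small},
\[
\norm{\gamma-\alpha_n}\to0,\qquad\norm{\dbar^*\gamma}^2\to n,\qquad\dbar^*\gamma-b\alpha_{n-1}\to0\ \text{ in norm on }\{\abs{w}\le L\}.
\]
Dividing by the volume form and replacing $e_J$ by $dw_J\in W$ identifies such forms isometrically with $W$-valued functions. After multiplying this identification by a fixed unimodular constant, $\alpha_n$ corresponds to $\hat k$. Let $s$ correspond to $\gamma$, so that $\norm{s-\hat k}\to0$.

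The Bochner--Kodaira identity gives $\norm{\dbar^*\gamma}^2\ge\norm{\dbar s}^2+n\norm{s}^2$. Hence $\norm{\dbar s}\to0$. For the $(1,0)$-part of $\nabla s$, let $\iota$ be the pointwise adjoint of $\dbar\abs{w}^2\wedge{}$. Then $\dbar^*-\iota$ is the formal adjoint of $\dbar$ for the weight $e^{-\psi}$, so
\[
\abs{\partial s-s\,\partial\psi}=\abs{\dbar^*\gamma-\iota\gamma}
\le\abs{\dbar^*\gamma-b\alpha_{n-1}}+\abs{b\alpha_{n-1}-\iota\alpha_n}+\abs{w}\,\abs{\alpha_n-\gamma}.
\]
In adapted coordinates, $\iota\alpha_n=\sum_{i\le n}\bar w_ie_i\wedge\alpha_{n-1}$, so the middle term is $\sqrt n\,\abs{w^\perp}\abs{k}$. All three terms tend to zero in norm on $\{\abs{w}\le L\}$.
\end{proof}

\subsection{A proof of the rigidity theorem}

\begin{proof}[Proof of Theorem \ref{rigid}]
We first pass to a subsequence along which the lower limit is a limit. Further subsequences may then be taken freely.

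\textbf{Step 1. Functions of the tangent plane.}
Embed $\Gr$ smoothly in the space $\mathbb P(W)$ of lines in $W$, sending $V$ to the pull-back of $\Lambda^nV^*$ under the orthogonal projection $\Pi_V:\C^r\to V$. Then $[\hat k]=T$ wherever $k\ne0$. Fix $\chi\in C_c^\infty(\C^r\times\Gr)$, extend it to a test function on $\C^r\times\mathbb P(W)$, and put
\[
\Xi(w,y)=\chi(w,[y])\,y,\qquad\Xi(w,0)=0,\qquad s_\chi=\Xi(w,s),
\]
with $s$ from Lemma \ref{parallel}. The map $\Xi$ is smooth for $y\neq0$, and $\Xi(w,\lambda y)=\lambda\Xi(w,y)$ for $\lambda\in\C$. Hence $\Xi$ and $d_w\Xi$ are uniformly Lipschitz in $y$, and $s_\chi$ is Lipschitz with compact support. The same homogeneity gives $\nabla s_\chi=d_w\Xi(w,s)+d_y\Xi(w,s)(\nabla s)$ where $s\ne0$, while $\nabla s_\chi=0$ almost everywhere on $\{s=0\}$. Lemma \ref{parallel} now yields
\begin{equation}\label{cut}
s_\chi=\chi(w,T)\hat k+o(1),\qquad\nabla s_\chi=(d_w\chi)(w,T)\otimes\hat k+o(1)\qquad\text{in }L^2(X,e^{-\psi}).
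\end{equation}
Here $d_w\chi$ differentiates only the first argument. Write $s_\chi=\sum_Js_{\chi,J}\,dw_J$. We draw two consequences.

First, regard this sum as an $(n,0)$-form on $X$. By \eqref{cut} it equals $\chi(w,T)k+o(1)$, and its $\dbar$ equals $\dbar_w\chi\wedge k+o(1)$. Take $\chi=\phi(V)\chi_0(w/L)$, where $\phi\in C^\infty(\Gr)$ and $\chi_0$ is a test function equal to $1$ on the unit ball. Then \eqref{hor} gives $\limsup_j\norm{(1-P)(\chi k)}=O(1/L)$. Also $\norm{\phi(T)k-\chi k}=O(1/L)$ by \eqref{near}. Letting $L\to\infty$, we obtain
\begin{equation}\label{mult}
\norm{(1-P)(\phi(T)k)}\to0\qquad\text{for every }\phi\in C^\infty(\Gr).
\end{equation}

Second, for general $\chi$ and a constant vector $v\in\C^r$, apply Stokes' theorem to the $(n,n-1)$-form
$f\wedge\overline{e^{-\psi}\sum_Js_{\chi,J}\,(v\lrcorner\,dw_J)}$. Since $f$ is holomorphic, this gives
\[
\int_Xe^{-\psi}f\wedge\overline{\sum\nolimits_J(\partial s_{\chi,J}-s_{\chi,J}\,\partial\psi)\wedge(v\lrcorner\,dw_J)}=0.
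\]
In adapted coordinates one sees that $\partial_w\chi\wedge(v\lrcorner\,\hat k)$ restricts on $T$ to $\partial_w\chi(\Pi_Tv)\,k$. By \eqref{cut} and the Cauchy--Schwarz inequality,
\begin{equation}\label{stokes}
\int_X\overline{\partial_w\chi(\Pi_Tv)}\;f\bar k\,e^{-\psi}\to0.
\end{equation}
This uses only that $f\in H(X)$ has bounded norm, so it also holds with $k$ in place of $f$.

\textbf{Step 2. The limit measure.}
Push forward $\abs{k}^2e^{-\psi-\abs{w}^2}$ and $f\bar k\,e^{-\psi-\abs{w}^2}$ by $(w,T):X\to\C^r\times\Gr$. By \eqref{near} and Cauchy--Schwarz, both sequences of measures are bounded and tight. Along a subsequence they converge against bounded continuous functions, to a probability measure $\mu$ and a complex measure $\mu'$. By Lemma \ref{parallel}, $\mu$ is carried by $\{(w,V):w\in V\}$.

For bounded continuous functions $\chi(w,V)$ and $\rho_1(w)\ge0$, Cauchy--Schwarz gives
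\[
\Big|\int\chi\rho_1\,d\mu'\Big|^2\le\int\abs{\chi}^2\rho_1\,d\mu\cdot\liminf\int_X\rho_1\abs{f}^2e^{-\psi-\abs{w}^2}.
\]
Taking $\rho_1=1$ shows that $\mu'=h\mu$ with $h\in L^2(\mu)$. Taking $\rho_1=\rho e^{\abs{w}^2}$ and letting $\chi\to\bar h$ in $L^2(\mu)$ gives
\begin{equation}\label{lsc}
\int\rho\,e^{\abs{w}^2}\abs{h}^2d\mu\le\lim\int_X\rho\abs{f}^2e^{-\psi}.
\end{equation}

Disintegrate $\mu=\int\mu_V\,d\nu(V)$, with probability measures $\nu$ on $\Gr$ and $\mu_V$ on $V$. Pass to the limit in \eqref{stokes} with $\chi=\phi(V)\chi_1(w)$. Here $\phi$ is arbitrary, $\chi_1$ runs through a countable dense family of test functions, and $v$ runs through a basis. We find that, for $\nu$-almost every $V$, the distributions $e^{\abs{w}^2}\mu_V$ and $e^{\abs{w}^2}h(\cdot,V)\mu_V$ on $V$ are annihilated by $\dbar$. They are therefore given by entire functions. The first is nonnegative, hence constant. So
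\[
\mu_V=\pi^{-n}e^{-\abs{w}^2}\lambda_V,
\]
and $h(\cdot,V)$ agrees almost everywhere with an entire function on $V$. The value of that function at the origin is $h_0(V)=\int h\,d\mu_V$, and $h_0\in L^2(\nu)$.

\textbf{Step 3. Conclusion.}
Let $\phi\in C^\infty(\Gr)$, and apply \eqref{hypB} to $g=P(\phi(T)k)$. By \eqref{mult}, and since $\mu(\partial\Delta^r\times\Gr)=0$, the limit of this inequality is
\[
\Big|\int\phi\,d\nu\Big|^2\le B\,\pi^{-n}\int\abs{\phi(V)}^2\lambda_V(V\cap\Delta^r)\,d\nu(V).
\]
By density it holds for $\phi=h_0$. The left-hand side is then $\lim\abs{\ip fk}^2=B$, so
\[
\pi^{-n}\int\abs{h_0(V)}^2\lambda_V(V\cap\Delta^r)\,d\nu(V)\ge1.
\]
Since $\rho$ is invariant under $w\mapsto e^{\sqrt{-1}\tau}w$, the sub-mean value inequality on circles gives
\[
\int_V\rho\abs{h}^2d\lambda_V\ge\abs{h_0(V)}^2\int_V\rho\,d\lambda_V\ge\theta(\rho)\abs{h_0(V)}^2\lambda_V(V\cap\Delta^r).
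\]
Integrating against $\pi^{-n}\nu$ shows that the left-hand side of \eqref{lsc} is at least $\theta(\rho)$.
\end{proof}

\subsection{Approximation of singular weights by models}

Let $\psi,v_1,\dots,v_r$ be plurisubharmonic and not identically $-\infty$ on a pseudoconvex domain $\Omega\subset\C^n$, with the $v_i$ bounded above. Put $y=(e^{v_1/2},\dots,e^{v_r/2})$ and $H=\cO(\Omega)\cap L^2(e^{-\psi})$.

\begin{lem}\label{approx}
There are models $(X_N,w_N,\psi_N)$, with the maps $w_N$ uniformly bounded, and linear maps $H\to H(X_N)$, $h\mapsto h_N$, with the following properties as $N\to\infty$.
\begin{enumerate}
\item If $\rho$ is continuous and toric and $h,k\in H$, then $\int_{X_N}\rho(w_N)h_N\overline{k_N}\,e^{-\psi_N}\to\int_\Omega\rho(y)h\bar k\,e^{-\psi}$.
\item Let $\rho:\C^r\to(0,\infty]$ be lower semicontinuous and toric, $k\in H$ and $B\ge0$. Suppose that
\[
\Big|\int_\Omega h\bar k\,e^{-\psi-\abs{y}^2}\Big|^2\le B\quad\text{for all }h\in H\text{ with }\int_\Omega\rho(y)\abs{h}^2e^{-\psi}\le1.
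\]
Then $\abs{\ip g{k_N}}^2\le B+o(1)$, uniformly over $g\in H(X_N)$ with $\int_{X_N}\rho(w_N)\abs{g}^2e^{-\psi_N}\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
On a pseudoconvex domain, the functions $d^{-1}\log\abs{F}^2$, with $d$ a positive integer and $0\not\equiv F\in\cO(\Omega)$, are $L^1_{\mathrm{loc}}$-dense among plurisubharmonic functions \cite[Theorem 4.2.13]{H94}. Choose $v_{i,N}=d_{i,N}^{-1}\log\abs{F_{i,N}}^2\to v_i$. For $i\le n$, replace $F_{i,N}$ by $F_{i,N}+\tau_Nz_i$ with $\tau_N$ generic and sufficiently small. This preserves the convergence and makes $J_N=\det(\partial F_{i,N}/\partial z_l)_{i,l\le n}$ not identically zero.

Exhaust $\Omega$ by pseudoconvex domains $D_N\Subset\Omega$. After passing to a subsequence, $v_{i,N}\to v_i$ almost everywhere, and $v_{i,N}\le\sup v_i+1$ on $D_N$ by Hartogs' lemma. By convolution, choose smooth plurisubharmonic functions $\psi_N$ on $D_N$ decreasing to $\psi$. Set
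\[
Z_N=\{J_NF_{1,N}\cdots F_{r,N}=0\},\qquad
X_N=\{(z,w)\in(D_N\setminus Z_N)\times\C^r\;:\;w_i^{d_{i,N}}=F_{i,N}(z)\text{ for all }i\}.
\]
This is a Stein manifold and a finite unramified cover of $D_N\setminus Z_N$. A product of groups of roots of unity acts simply transitively on its fibres. The projection $w_N$ to $\C^r$ is an immersion because $J_N\ne0$, and $\abs{w_{N,i}}^2=e^{v_{i,N}}$.

Let $h_N$ be the pull-back of $h\,dz_1\wedge\dots\wedge dz_n$, multiplied by the positive constant for which the measure $\abs{h_N}^2\omega^n/n!$ pushes forward to $\abs{h}^2$ times Lebesgue measure. Property 1 follows by dominated convergence, since $e^{-\psi_N}\le e^{-\psi}$.

For property 2, take any sequence $g\in H(X_N)$ satisfying the constraint. Averaging $g$ over the group does not change $\ip g{k_N}$ and preserves the constraint. So we may assume that $g$ comes, in the same way as $h_N$, from a holomorphic function $g^{(N)}$ on $D_N\setminus Z_N$. On bounded sets $\rho$ has a positive lower bound. Hence the functions $1_{D_N}g^{(N)}e^{-\psi_N/2}$ are bounded in $L^2(\Omega)$, and $g^{(N)}$ extends holomorphically across $Z_N$.

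Every subsequence has a further subsequence along which $g^{(N)}$ converges locally uniformly, say to $h$. By Fatou's lemma, $h\in H$ and $\int\rho(y)\abs{h}^2e^{-\psi}\le1$. The functions $1_{D_N}g^{(N)}e^{-\psi_N/2}$ converge to $he^{-\psi/2}$ almost everywhere, hence weakly in $L^2$. The functions $1_{D_N}ke^{-\psi_N/2-\abs{w_N}^2}$ converge to $ke^{-\psi/2-\abs{y}^2}$ strongly, by dominated convergence. Thus $\ip g{k_N}\to\int h\bar k\,e^{-\psi-\abs{y}^2}$, and this limit has squared modulus at most $B$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{The explicit constant}

We begin by evaluating an integral. Let $\beta$ be the product of the measures $\delta_0+a_ie^{a_it_i}dt_i$ on $[0,\infty)$, for $i=1,\dots,r$, where $\delta_0$ is the Dirac mass at $0$.

\begin{lem}\label{integral}
One has $\int e^{-\sigma}d\beta=1/\kappa_n(p)$.
\end{lem}

\begin{proof}
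For $S\subset\{1,\dots,r\}$, let $z_S$ be the integral over the face where $t_i>0$ exactly for $i\in S$. Put $a(S)=\sum_{i\in S}a_i$ and $m_S=\min(m,\abs{S})$. If $\abs{S}\le m$, then $\sigma(t)=\sum t_i$ on this face, so $z_S=\prod_{i\in S}\frac1{p_i-1}$.

Let $S\ne\emptyset$, so that $m_S>a(S)$. On the part of the face where $t_i$ is the smallest positive coordinate, write $t=\tau1_S+t'$ with $\tau=t_i$ and $t'$ in the face of $S\setminus\{i\}$. Then $\sigma(t)=m_S\tau+\sigma(t')$. Integration in $\tau$ gives
\[
(m_S-a(S))\,z_S=\sum_{i\in S}a_i\,z_{S\setminus\{i\}}.
\]
So all $z_S$ are finite. The identity holds trivially for $S=\emptyset$. Summed over all $S$, its right-hand side becomes $\sum_S(A-a(S))z_S$. Hence $\sum_S(m_S-A)z_S=0$, that is,
\[
(m-A)\sum_Sz_S=\sum_{\abs{S}<m}(m-\abs{S})z_S=\sum_{l=0}^{m-1}(m-l)E_l,
\]
where $E_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
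Since $u_i=p_i\varphi_i<0$, at each point of $\Omega$ we have
\[
e^{-\varphi_1-\dots-\varphi_r}=\beta\big(\{t:t_i<-u_i\text{ for all }i\}\big).
\]
Tonelli's theorem, Theorem \ref{sublevel} and Lemma \ref{integral} give
\[
I=\int\Big(\int_{\{u_1<-t_1,\dots,u_r<-t_r\}}\abs{f}^2e^{-\psi}\Big)d\beta(t)\ge c\int e^{-\sigma}d\beta=\frac c{\kappa_n(p)}.\qedhere
\]
\end{proof}

\subsection{Lower bounds for the optimal constant}

All our lower bounds come from the following extension of the bidisc example in \cite{T26}.

\begin{exam}\label{linear}
Let $\Omega\subset\C^n$ be a bounded balanced convex domain, and let $L_1,\dots,L_r$ be nonzero linear forms with $\abs{L_i}<1$ on $\Omega$. Take $\psi=0$, $f=1$ and $\varphi_i=a_i\log\abs{L_i}^2$. Every admissible $g$ has $g(0)=1$, and $g=1$ is admissible. So $c$ is the volume of $\Omega$, and $1/C_n(p)$ is at most the mean of $\prod\abs{L_i}^{-2a_i}$ over $\Omega$.
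\end{exam}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $r\le n$, then $\sigma(t)=\sum t_i$, and Lemma \ref{integral} gives $\kappa_n(p)=\prod(1-a_i)$. This value is attained by $\Omega=\Delta^n$ and $L_i=z_i$. If $n=1$, the value $\kappa_1(p)=1-A$ is attained by $\Omega=\Delta$ and $L_i=z$.

Now let $r>n$ and $a_1\ge\dots\ge a_r$, and put $A_0=a_1+\dots+a_n$. On $\Omega=\Delta^n$ take $L_i=z_i$ for $i\le n$. For $i>n$ take $L_i=\frac1n\sum_l\zeta_{il}z_l$, with independent coefficients $\zeta_{il}$ uniformly distributed in $\Delta$. For any $x\in\C$ and $0<a<1$, the mean of $\abs{\zeta+x}^{-2a}$ over $\zeta\in\Delta$ is at most $1/(1-a)$. Applying this to the coefficient of the largest coordinate of $z$, we see that the expectation of $\abs{L_i(z)}^{-2a_i}$ is at most $n^{2a_i}\abs{z}_\infty^{-2a_i}/(1-a_i)$. With $\Theta=\prod_{i>n}n^{2a_i}/(1-a_i)$, Example \ref{linear} therefore gives
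\[
\frac1{C_n(p)}\le\frac\Theta{\pi^n}\int_{\Delta^n}\abs{z}_\infty^{-2(A-A_0)}\prod_{i\le n}\abs{z_i}^{-2a_i}
=\Theta\,\frac{n-A_0}{n-A}\prod_{i\le n}\frac1{1-a_i}.
\]
The equality holds because $\abs{z}_\infty^2$ has distribution function $x^{n-A_0}$ under the probability measure proportional to $\prod_{i\le n}\abs{z_i}^{-2a_i}$.

By the case $r=n$, the number $(n-A_0)\prod_{i\le n}(1-a_i)^{-1}$ is the denominator of $\kappa_n(p_1,\dots,p_n)$. It is at most the denominator of $\kappa_n(p)$. Hence $C_n(p)\ge\kappa_n(p)/\Theta$.

Finally, $a_i<\frac n{n+1}$ for $i>n$, so convexity gives $-\log(1-a_i)\le a_i\frac{n+1}n\log(n+1)$. Since $A<n$, we get $\Theta\le n^{2n}(n+1)^{n+1}\le(n+1)^{3n+1}$.
\end{proof}

\subsection{The critical exponents}

\begin{proof}[Proof of Theorem \ref{critical}]
Put $\eps=n-A$ and $\Lambda=n\inf_VM_V(p^0)<\infty$. We must show that the infimum is attained and that $\eps/C_n(p)\to\Lambda$.

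\textbf{Step 1. Linear subspaces.}
For measurable $\zeta\ge0$ on $(-\infty,0)$ and any $p\in(1,\infty)^r$, polar coordinates give
\begin{equation}\label{polar}
\frac1{\lambda_V(V\cap\Delta^r)}\int_{V\cap\Delta^r}\zeta(\log\abs{w}_\infty^2)\prod_i\abs{w_i}^{-2a_i}d\lambda_V
=nM_V(p)\int_{-\infty}^0\zeta(x)e^{(n-A)x}dx.
\end{equation}
Suppose that $M_V(p^0)<\infty$. Example \ref{linear} on $V\cap\Delta^r$, together with \eqref{polar} for $\zeta=1$, gives $\eps/C_n(p)\le nM_V(p)$. By the openness theorem on the compact manifold $\mathbb P(V)$, $M_V$ stays finite when the $p_i^0$ are slightly decreased. So $M_V(p)\to M_V(p^0)$ by dominated convergence. Thus $\limsup\eps/C_n(p)\le\Lambda$.

From now on let $\zeta\ge0$ be continuous, with compact support in $(-\infty,0)$ and integral $1$. For $L>1$ put
\[
\rho_L(w)=\zeta(\log\abs{w}_\infty^2)\,\min\Big\{L,\ \prod_i\abs{w_i}^{-2(1-1/L)/p_i^0}\Big\}.
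\]
This function is continuous, toric and compactly supported. By \eqref{polar}, the continuous functions $V\mapsto\int_V\rho_L\,d\lambda_V/\lambda_V(V\cap\Delta^r)$ increase to $nM_V(p^0)$ as $L\to\infty$. Since $\Gr$ is compact, the infimum defining $\Lambda$ is attained and $\theta(\rho_L)\to\Lambda$.

It remains to prove that $\Lambda':=\liminf\eps/C_n(p)$ is at least $\theta(\rho)$, for each fixed $\rho=\rho_L$. Choose a sequence of exponents $p\to p^0$ and data $(\Omega,\psi,\varphi_i,f)$, indexed by $j$, with
\[
c=1,\qquad\eps I\to\Lambda'.
\]
We may assume that $a_i\ge(1-1/L)/p_i^0$ for all $i$ and $j$.

\textbf{Step 2. A family of Gaussian weights.}
Fix $j$. Put $u_i=p_i\varphi_i$, $\cJ=\sum\cI(\psi+u_i)$ and $H=\cO(\Omega)\cap L^2(e^{-\psi})$. The distance from $f$ to the closed subspace $H\cap\Gamma(\Omega,\cJ)$ is $1$. So there is a linear functional $\xi$ on $H$, of norm $1$, which vanishes on this subspace and has $\xi(f)=1$. For $t\ge0$ put
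\[
y_t=(e^{(u_1+t)/2},\dots,e^{(u_r+t)/2}),\qquad\ip hk_t=\int_\Omega h\bar k\,e^{-\psi-\abs{y_t}^2}.
\]
These inner products are equivalent to that of $H$, because $\abs{y_t}^2\le re^t$. Write $\xi=K(t)^{1/2}\ip{\cdot}{k_t}_t$ with $K(t)>0$ and $\norm{k_t}_t=1$. Define
\[
f_t=e^{nt/2}f,\qquad B(t)=\frac{e^{nt}}{K(t)},\qquad F(t)=\norm{f_t}_t^2,\qquad R(t)=\int_\Omega\rho(y_t)\abs{f_t}^2e^{-\psi}.
\]
Then
\begin{equation}\label{Bbounds}
B(0)\ge e^{-r},\qquad B(t)=\abs{\ip{f_t}{k_t}_t}^2\le F(t).
\end{equation}
For $h\in H$, the number $\abs{\xi(h)}$ is at most the distance from $h$ to $H\cap\Gamma(\Omega,\cJ)$. Theorem \ref{sublevel}, applied to $h$ at the point $(t,\dots,t)$, gives
\begin{equation}\label{Bineq}
\abs{\ip h{k_t}_t}^2\le B(t)\int_{\{y_t\in\Delta^r\}}\abs{h}^2e^{-\psi}.
\end{equation}

Let $S_t$ be the positive invertible operator on $H$ representing $\ip\cdot\cdot_t$, and let $x\in H$ represent $\xi$. The family $S_t$ is smooth in operator norm, and $K(t)=\ip{S_t^{-1}x}x_H$. Differentiating gives $K'/K=\norm{\,\abs{y_t}k_t}_t^2$. Hence
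\begin{equation}\label{deficit}
D(t):=(\log B)'(t)=n-\norm{\,\abs{y_t}k_t}_t^2.
\end{equation}
Apply Lemma \ref{approx} with $v_i=u_i+t$. Since $\xi(h)=0$ whenever $\int\abs{h}^2e^{-\psi-u_i}<\infty$, property 2 applies to $k_t$ with $B=0$ and the function $\abs{w_i}^{-2}e^{-\abs{w}^2}$. Using it for $w_ig$, where $g\in H(X_N)$ and $\norm{g}\le1$, we obtain
\begin{equation}\label{orth}
\eta((k_t)_N)\to0\qquad(N\to\infty).
\end{equation}
By \eqref{second} and property 1, it follows that $D(t)\ge0$.

\textbf{Step 3. Choice of the scale.}
Let $\bE$ denote the mean over $t$ with respect to the probability measure $\eps e^{-\eps t}dt$ on $[0,\infty)$. By the definition of $\rho$,
\[
R(t)\le e^{\eps t}\int_\Omega\zeta\big(t+\max_iu_i\big)\abs{f}^2e^{-\psi-\sum\varphi_i},
\]
so $\bE R\le\eps I$. Next, $\abs{y_0}^{2A}\ge e^{\sum\varphi_i}$ gives
\[
\int_0^\infty e^{At}e^{-e^t\abs{y_0}^2}dt\le\Gamma(A)\abs{y_0}^{-2A}\le\Gamma(A)e^{-\sum\varphi_i},
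\]
so $\bE F\le\Gamma(A)\,\eps I$. Finally, Tonelli's theorem and \eqref{Bbounds} give
\[
\bE D=\eps\,\bE\log\frac{B(t)}{B(0)}\le\eps e^r\,\bE F=O(\eps).
\]
Fix $\delta>0$. For each $j$ we can choose $t=t_j$ at which $R+\delta F+\eps^{-1/2}D$ is at most its mean. Then
\begin{equation}\label{scale}
R(t)+\delta F(t)+\eps^{-1/2}D(t)\le(1+\delta\,\Gamma(n))\Lambda'+o(1).
\end{equation}
All three terms are nonnegative. So $F(t_j)$ is bounded and $D(t_j)\to0$. Since $e^{-r}\le B(t_j)\le F(t_j)$, we may also assume that $B(t_j)\to B\in(0,\infty)$.

\textbf{Step 4. Application of rigidity.}
For each $j$, take the models of Lemma \ref{approx} for $v_i=u_i+t_j$, with the forms $(k_{t_j})_N$ and $(f_{t_j})_N$. We choose $N=N(j)$ so large that the following hold.
\begin{itemize}
\item The forms $(k_{t_j})_N$ satisfy \eqref{near}. This is possible by property 1, \eqref{deficit} and \eqref{orth}, since $\sup\abs{w_N}$ is bounded in $N$ for fixed $j$.
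\item They satisfy \eqref{hypB}. Indeed, by \eqref{Bineq} and property 2 for the function $1_{\Delta^r}+j^{-1}e^{-\abs{w}^2}$, we can arrange that
\[
\abs{\ip g{(k_{t_j})_N}}^2\le\Big(B(t_j)+\frac1j\Big)\Big(\int_{w_N^{-1}(\Delta^r)}\abs{g}^2e^{-\psi_N}+\frac{\norm{g}^2}j\Big),
\]
and the integral here is at most $e^r\norm{g}^2$.
\item The numbers $\norm{(f_{t_j})_N}^2$, $\abs{\ip{(f_{t_j})_N}{(k_{t_j})_N}}^2$ and $\int\rho(w_N)\abs{(f_{t_j})_N}^2e^{-\psi_N}$ are within $1/j$ of $F(t_j)$, $B(t_j)$ and $R(t_j)$. This is property 1.
\end{itemize}
Theorem \ref{rigid} and \eqref{scale} now give
\[
\theta(\rho)\le\liminf_jR(t_j)\le(1+\delta\,\Gamma(n))\Lambda'.
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Relations among the constants}\label{sec:rel}

Two upper bounds for $C_n(p)$ follow directly from \cite{T26}. One is $1-A/m$. The other is $\prod(1-a_i)$, obtained by removing the weights one at a time and absorbing the remaining ones into $\psi$. If $r>n$, then $\sigma(t)<\sum t_i$ in the open orthant, and Lemma \ref{integral} shows that $\kappa_n(p)<\prod(1-a_i)$. So for $2\le n<r$, Theorem \ref{main} is strictly stronger than both bounds. The next example shows that $\kappa_n(p)$ itself need not be optimal in this range.

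\begin{exam}
Let $n=2$, $r=3$ and $p^0=(\frac32,\frac32,\frac32)$. Write $V=\{x_1w_1+x_2w_2+x_3w_3=0\}$. If some $x_i$ vanishes, then the other two coordinates are linearly dependent on $V$, and $M_V(p^0)=\infty$.

Otherwise, map $V$ onto $V_0=\{z_1+z_2+z_3=0\}$ by $z_i=x_iw_i$. When $A=n$ and $\zeta$ has compact support, the integral $\int_V\zeta(\log\abs{w}^2_\infty)\prod\abs{w_i}^{-2a_i}d\lambda_V$ in \eqref{polar} does not change if $\abs{\cdot}_\infty$ is replaced by another norm. Hence
\[
M_V(p^0)=\mathrm{const}\cdot\frac{\abs{x_1x_2x_3}^{4/3}}{\lambda_{V_0}(\{z\in V_0:\abs{z_i}<\abs{x_i}\text{ for all }i\})}.
\]
The reciprocal of the denominator is the Bergman kernel at the origin of a balanced domain. By Berndtsson's theorem \cite{B06}, the logarithm of the Bergman kernel of the slices of a pseudoconvex domain is plurisubharmonic in the parameters. So $\log M_V(p^0)$ is convex in $(\log\abs{x_i})_i$. It is also symmetric and invariant under a common scaling of the $x_i$. Its minimum is therefore attained at $V_0$.

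Parametrize $V_0$ by $\tau(z,1-z,-1)$ and integrate in $\tau$. This gives
\[
M_{V_0}(p^0)=\frac{\int_\C\abs{z(1-z)}^{-4/3}\,d\lambda}{\int_\C\max(1,\abs{z},\abs{1-z})^{-4}\,d\lambda}.
\]
The numerator is a complex beta integral, with the classical value $\pi\,\Gamma(1/3)^3/\Gamma(2/3)^3$. By symmetry in the three coordinates, the denominator is three times the area of the lens $\{\abs{z}<1,\ \abs{1-z}<1\}$, so it equals $2\pi-\frac{3\sqrt3}2$. This proves \eqref{value}.
\end{exam}

For $r\ge n$, Example \ref{linear} and \eqref{polar} give
\[
C_n(p)\ge\frac{1-A/n}{\inf_{V\in\Gr}M_V(p)}.
\]
The proof of Theorem \ref{sharp} shows that equality holds for $r=n$ and for $n=1$. The proof of Theorem \ref{critical} shows that the ratio of the two sides tends to $1$ at every critical exponent $p^0$. Whether equality holds for all $p$ when $2\le n<r$ remains open.

\end{document}
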